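\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\eps{\varepsilon}
\def\phi{\varphi}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\sm}{\setminus}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\PC}{\mathrm{PC}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Equilibrium states for $-t\log|Df|$: a short proof]
{Equilibrium states for the potential $-t\log|Df|$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a transitive $C^2$ multimodal map with negative Schwarzian
derivative whose derivatives grow polynomially along the critical orbits.
We give a short proof of the theorem of Bruin and Todd on the equilibrium
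states of $-t\log|Df|$, their tails, and the analyticity of the pressure.
It covers every $t\in(0,1]$ and uses a single induced map, defined from
the preimages of one periodic orbit.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $f$ be a map of $I=[0,1]$, and write $\M_{erg}$ for its ergodic
invariant Borel probability measures. Each $\mu\in\M_{erg}$ has an entropy
$h(\mu)$ and a Lyapunov exponent $\lambda(\mu)=\int\log|Df|\,d\mu$. The
\emph{pressure} of the potential $\phi_t=-t\log|Df|$ is
\[
P(t):=\sup\{h(\mu)-t\lambda(\mu):\mu\in\M_{erg}\},
\]
and a measure attaining the supremum is an \emph{equilibrium state}. Let
$\M_+$ consist of those $\mu\in\M_{erg}$ with $\lambda(\mu)>0$ whose
support is not contained in the orbit of the critical set.

We work in the class $\cH$ of $C^2$ maps $f:I\to I$ whose critical set
$\Crit$ is finite, nonempty and non-flat: near each $c\in\Crit$ one has
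$f(x)=f(c)\pm|g_c(x-c)|^{\ell_c}$, with $\ell_c>1$ and $g_c$ a
diffeomorphism fixing $0$. \emph{Negative Schwarzian derivative} means
convexity of $|Df|^{-1/2}$ on each component of $I\sm\Crit$. Put
\[
\ell_{max}:=\max_{c\in\Crit}\ell_c,\qquad D_n(c):=|Df^n(f(c))|.
\]

For unimodal maps with $D_n(c)$ growing exponentially, Bruin and Keller
\cite{BK} treated $t$ near $1$ by transfer operators. Pesin and Senti
\cite{PS} approached the problem by inducing. Bruin and Todd \cite{BT}
were the first to allow polynomial growth. Their proof compares a family
of inducing schemes in the Hofbauer tower, estimates tails with the
binding periods of \cite{BLS} and the backward contraction of
\cite{BRSS}, and obtains analyticity from Sarig's discriminant on a Young
tower. Iommi and Todd \cite{IT} and Dobbs and Todd \cite{DT}, again with
the Hofbauer tower, and Przytycki and Rivera-Letelier \cite{PR2}, with
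nice couples and conformal measures, later developed theories that need
no growth condition. To recover the theorem of \cite{BT} from these, one
must still supply the absolutely continuous measure at $t=1$ and its
tails, for instance from Rivera-Letelier and Shen \cite{RS}.

Here we prove the whole theorem, including the case $t=1$, without any of
these tools. The terms in part (c) are defined below.

\begin{theorem}\label{thm:poly}
Let $f\in\cH$ be transitive and have negative Schwarzian derivative.
Assume that there are $C>0$ and $\beta>\ell_{max}$ with
\begin{equation}\label{eq:poly}
D_n(c)\ge Cn^\beta\qquad(c\in\Crit,\ n\ge1).
\end{equation}
\begin{itemize}
\item[(a)] For $0<t<1$, the potential $\phi_t$ has exactly one
equilibrium state $\mu_t$ in $\M_{erg}$, and $\mu_t\in\M_+$.
\item[(b)] The potential $\phi_1$ has exactly one equilibrium state
$\mu_1$ in $\M_+$. It is absolutely continuous.
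\item[(c)] For each $\gamma<\beta/\ell_{max}$ there is an inducing
scheme, compatible with every $\mu_t$, $0<t\le1$, whose tails are
exponential for $t<1$ and $O(n^{-\gamma})$ for $t=1$.
\item[(d)] The function $P$ is real analytic on $(0,1)$.
\end{itemize}
\end{theorem}

In \cite[Theorem 1]{BT} it is assumed that
$\beta>\ell_{max}(1+1/t_0)-1$ for some $t_0\in(0,1)$, and the conclusions
concern $t\in[t_1,1]$ for some $t_1\in(t_0,1)$. That hypothesis implies
$\beta>\ell_{max}$, so Theorem~\ref{thm:poly} gives their result with any
choice of $t_1$. A small addition to the proof also gives
\cite[Theorem 2]{BT}.

\begin{theorem}\label{thm:CE}
Suppose moreover that $D_n(c)\ge Ce^{\alpha n}$ for some $C,\alpha>0$ and
all $c$ and $n$. Then there is $t_2>1$ such that $P$ is real analytic on
$(0,t_2)$ and, for each $t$ in this interval, $\phi_t$ has exactly one
equilibrium state in $\M_{erg}$. It lies in $\M_+$ and has exponential
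tails for a compatible inducing scheme.
\end{theorem}

{\bf Induced maps.} Let $F=f^\tau$ be an induced map and $\nu$ an
$F$-invariant probability with $\int\tau\,d\nu<\infty$. The
\emph{projection} of $\nu$ is
\begin{equation}\label{eq:proj}
\mu=\frac1{\int\tau\,d\nu}\sum_{j\ge0}f^j_*\big(\nu|_{\{\tau>j\}}\big).
\end{equation}
An \emph{inducing scheme} $(X,G,R)$ consists of an interval $X$ and a map
$G=f^R$, defined on countably many disjoint subintervals, such that $R$
is constant on each of them and $G$ sends each diffeomorphically onto $X$
with uniformly bounded distortion. A measure $\mu$ is \emph{compatible}
with the scheme if $\mu(X)>0$, all iterates of $G$ are defined
$\mu$-a.e.\ on $X$, and $\mu$ is the projection of a $G$-invariant
probability $\mu_G$. The \emph{tails} are the numbers $\mu_G(R>n)$.

{\bf The method and its sources.} We cut $I$ at the preimages of a
periodic orbit, enlarge each piece using deeper preimages of the same
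orbit, and stop a point when its monotone branch covers the enlarged
piece in which it has landed. Two estimates on the cylinders not yet
stopped carry the proof. Their number grows at an arbitrarily small
exponential rate (Proposition~\ref{prop:count}), and their total length
is controlled by a renewal inequality (Proposition~\ref{prop:length}).
The second estimate produces $\mu_1$, and the first then handles all
$t<1$ by H\"older's inequality.

Several of the ideas are borrowed. Extendible returns appear in
\cite{Br}. Good times, bad pull-backs and their counting are modelled on
\cite{PR1,PR2}, with our two finite sets in place of a nice couple, and
the use of a two-variable pressure also follows \cite{PR2}. Counts of
this kind go back to Hofbauer \cite{H}. An induced map with finitely many
images and few branches of each inducing time is central to \cite{DT},
where it is built in the Hofbauer tower. Lemma~\ref{lem:good} says that
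good times are coherent in the sense of Pinheiro \cite{Pi}, and the first
return argument in Lemma~\ref{lem:lift} is in the spirit of his coherent
blocks. Proposition~\ref{prop:length} is an integrated form of the
sliding argument of Nowicki and van Strien \cite{NS}, with nearness to a
critical point measured at the critical value as in \cite{BRSS}. Our
contribution is a choice of induced map for which all these steps are
short.

Section~\ref{sec:prel} states the results we quote; beyond them we use
only basic ergodic theory. Section~\ref{sec:good} contains the two
estimates, and Section~\ref{sec:induce} defines the induced map and lifts
measures to it. Section~\ref{sec:key} gives a criterion for existence,
uniqueness and analyticity, which is applied in Section~\ref{sec:proofs}.
Section~\ref{sec:hypo} comments on the scope of the argument.

\section{Preliminaries}\label{sec:prel}

We write $|E|$ for Lebesgue measure, $C$ for positive constants that may
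change from line to line, and $a\asymp b$ for $C^{-1}\le a/b\le C$.
Birkhoff sums are denoted by $S_m$.

\subsection{Entropy and Gibbs States}

Ruelle's inequality \cite{Ru} states that
$h(\mu)\le\max\{\lambda(\mu),0\}$ for $\mu\in\M_{erg}$. If $\nu$ in
\eqref{eq:proj} is ergodic then so is $\mu$, and Abramov's formula (see
\cite{Z,PS} for general inducing times) gives
\begin{equation}\label{eq:abramov}
h(\nu)=h(\mu)\int\tau\,d\nu,\qquad
\int\log|DF|\,d\nu=\lambda(\mu)\int\tau\,d\nu .
\end{equation}

Take a strongly connected directed graph with finitely many vertices and
countably many edges. Let $\Sigma$ be the shift space of its one-sided
infinite paths, and $[\omega]$ the set of paths that begin with the
finite path $\omega$. Call $\Phi:\Sigma\to\R$ \emph{H\"older} if its
oscillation on the sets $[\omega]$, with $\omega$ of length $m\ge1$, is
at most $Ce^{-m/C}$. Call it \emph{summable} if
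$\sum_W\exp\sup_{[W]}\Phi<\infty$, the sum being over the edges.

\begin{theorem}[{\cite[Chapter 2]{MU}; see also \cite{Sa}}]\label{thm:gibbs}
If $\Phi$ is H\"older and summable, then
\[
p(\Phi):=\lim_{m\to\infty}\frac1m\log
\sum_{\omega\text{ of length }m}\exp\sup_{[\omega]}S_m\Phi
\]
is finite and the following hold.
\begin{itemize}
\item[(a)] Every invariant probability $\nu$ with $\Phi\in L^1(\nu)$
satisfies $h(\nu)+\int\Phi\,d\nu\le p(\Phi)$.
\item[(b)] There is an ergodic invariant probability $\nu_\Phi$, the
\emph{Gibbs state}, with $\nu_\Phi[\omega]\asymp e^{S_m\Phi(x)-mp(\Phi)}$
uniformly over $m$, paths $\omega$ of length $m$ and $x\in[\omega]$. If
$\Phi\in L^1(\nu_\Phi)$, then equality holds in (a) precisely for
$\nu=\nu_\Phi$.
\item[(c)] For H\"older $\Phi_1,\Phi_2$, the function
$(t,s)\mapsto p(t\Phi_1+s\Phi_2)$ is real analytic on the interior of the
set where $t\Phi_1+s\Phi_2$ is summable.
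\end{itemize}
\end{theorem}

These facts are often stated for aperiodic graphs. A graph of period $q$
reduces to that case on taking the $q$-th power of the shift on one
cyclic class, which multiplies $p$ by $q$.

\subsection{Facts about Interval Maps}

From now on $f$ is as in Theorem~\ref{thm:poly}. A transitive interval
map has dense periodic points, and either it is mixing or it exchanges
two intervals, with union $I$, on which its square is mixing. A mixing
piecewise monotone map is locally eventually onto. See
\cite[Chapter 2]{Rt} for these facts. Hence, for every nondegenerate
interval $J$,
\begin{equation}\label{eq:onto}
f^n(J)\cup f^{n+1}(J)=I\quad\text{for all large }n.
\end{equation}
Write $c_k=f^k(c)$ and $\PC=\{c_k:c\in\Crit,\ k\ge1\}$. Then
\begin{equation}\label{eq:PC}
\PC\cap\Crit=\emptyset\qquad\text{and}\qquad\partial I\subset\PC .
\end{equation}
The first holds because $D_n(c)\ne0$. For the second, \eqref{eq:onto}
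shows that each endpoint of $I$ equals $f^n(x)$ for an interior point
$x$. This is an extremum of $f^n$, so $Df^n(x)=0$.

Negative Schwarzian derivative passes to iterates, and we use it in the
following standard form (see \cite[Sections II.6 and IV.1]{MS}): if
$Df^n\ne0$ on an interval $T$, then $|Df^n(x)|^{1/2}$ is a concave
function of $y=f^n(x)\in f^n(T)$. Let $r(y)$ be the distance from $y$ to
the nearer endpoint of $f^n(T)$, and let $z$ be the corresponding
endpoint of $T$. A positive concave function has logarithmic derivative
at most $1/r$ in modulus, and on each half of its domain it is at least
half its value at the adjacent endpoint. This gives the Koebe estimates
\begin{gather}
\Big|\frac{d}{dy}\log|Df^n(x)|\Big|\le\frac2{r(y)},\label{eq:koebe}\\
|x-z|\,|Df^n(z)|\le4r(y).\label{eq:onesided}
\end{gather}

The next lemma is due to Przytycki \cite{Pr}; compare the proof in
\cite[Appendix A]{RL}.

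\begin{lemma}\label{lem:lyap}
Every $\mu\in\M_{erg}$ has $\lambda(\mu)\ge0$. Consequently
$h(\mu)\le\lambda(\mu)$, and $P$ is Lipschitz.
\end{lemma}

\begin{proof}
For $\kappa>0$ let $u=\log(|Df|+\kappa)$. Then
$\int u\,d\mu\downarrow\lambda(\mu)$ as $\kappa\downarrow0$. Choose
$r_\kappa>0$ with $|Df(x')|\le e^{u(x)}$ whenever $|x'-x|\le r_\kappa$.
By induction on $n$,
\begin{equation}\label{eq:shadow}
|x'-x|\max_{0\le j<n}e^{S_ju(x)}\le r_\kappa\ \Longrightarrow\
|f^n(x')-f^n(x)|\le|x'-x|\,e^{S_nu(x)}.
\end{equation}
If $\lambda(\mu)<0$, then $S_nu(x)\to-\infty$ for small $\kappa$ and
typical $x$. The iterates of a small interval around $x$ then have
lengths tending to $0$, contrary to \eqref{eq:onto}. The consequences
follow from Ruelle's inequality and $0\le\lambda(\mu)\le\log\sup|Df|$.
\end{proof}

Non-flatness enters only through the following lemma. Put
\[
d(x):=\dist(x,\Crit),\qquad \psi(x):=d(x)|Df(x)|.
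\]

\begin{lemma}\label{lem:psi}
Let $0<\theta<1/\ell_{max}$.
\begin{itemize}
\item[(a)] If $c\in\Crit$ and no critical point lies strictly between $c$
and $x$, then $\psi(x)\le C|f(x)-f(c)|$.
\item[(b)] If $U\subset I$ is a sufficiently short interval and
$v\in\overline U$, then
\[
\frac1{|U|}\int_U\psi^{-\theta}\le C\big((|U|+d(v))\,|Df(v)|\big)^{-\theta}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Near $c$ we have $|Df(x)|\asymp|x-c|^{\ell_c-1}$ and
$\psi(x)\asymp|x-c|^{\ell_c}\asymp|f(x)-f(c)|$. With monotonicity of $f$
between $c$ and $x$, this gives (a). Away from $\Crit$ both sides of (b)
are comparable to $1$. Near $c$, since $\theta\ell_c<1$, the mean of
$|x-c|^{-\theta\ell_c}$ over $U$ is at most
$C(|U|+|v-c|)^{-\theta\ell_c}$. Finally
$(|U|+|v-c|)^{\ell_c-1}\ge C^{-1}|Df(v)|$.
\end{proof}

\section{Good Times and Bad Cylinders}\label{sec:good}

\subsection{The Construction}

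There are infinitely many periodic orbits and only finitely many meet
$\PC$. Fix one, $O$, that does not. The finite sets $f^{-m}(O)$ are
forward invariant, increase with $m$, avoid $\Crit\cup\PC$, and have
dense union by \eqref{eq:onto}.

Let $\delta>0$ be small. Choose $Q=f^{-m}(O)$ so that the components of
$I\sm Q$, which we call \emph{cells}, are shorter than $\delta$. Then
choose $Q'=f^{-m'}(O)\supset Q$ so that every component of $I\sm Q'$ is
shorter than every cell. For a cell $A$, let $A^+\supset\overline A$ be
the open interval that extends on each side to the first point of $Q'$
beyond $\overline A$. At an endpoint of $I$, let $A^+$ instead protrude
from $I$ by $|A|$. Thus
\[
A^+\cap Q\subset\partial A,\qquad
(A^+\sm\overline A)\cap Q'=\emptyset,\qquad |A^+|\le3|A|,
\]
and each point lies in at most three of the intervals $A^+$.

\begin{lemma}\label{lem:nest}
Let $A_0,A$ be cells, $x\in A_0$ and $f^k(x)\in A$. If $f^k$ is injective
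on an interval $U\ni x$ and $f^k(U)\subset A^+$, then $U\subset A_0^+$.
\end{lemma}

\begin{proof}
Otherwise $U$ contains an endpoint $b'\in Q'$ of $A_0^+$, and a point
$b\in Q$ strictly between $x$ and $b'$. Then
$f^k(b)\in A^+\cap Q\subset\partial A$ lies strictly between $f^k(x)$ and
$f^k(b')$. So $f^k(b')$ is a point of $Q'$ in $A^+\sm\overline A$, which
is impossible.
\end{proof}

A \emph{lap} of $f^n$ is a component of $\{Df^n\ne0\}$. An
\emph{$n$-cylinder} is a nonempty interval $W=T\cap f^{-n}(A)$, where $T$
is a lap of $f^n$ and $A$ is a cell. The $0$-cylinders are the cells. For
$n\ge1$ the $n$-cylinders are the atoms of the $n$-fold dynamical
refinement of the $1$-cylinders. They avoid $f^{-n}(Q)$, so their lengths
tend to $0$ uniformly.

For $n\ge1$, call $W$ \emph{good} if $f^n(T)\supset A^+$. In that case
$n$ is a \emph{good time} for each point of $W$. Call an $n$-cylinder
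\emph{bad} if it lies in no good $j$-cylinder with $1\le j\le n$, and let
$B_n$ be the union of the bad $n$-cylinders. All cells are bad, and
$B_0\supset B_1\supset\cdots$.

\begin{lemma}\label{lem:good}
Let $n,k\ge1$.
\begin{itemize}
\item[(a)] If $n+k$ is good for $x$, then $k$ is good for $f^n(x)$.
\item[(b)] If $n$ is good for $x$ and $k$ is good for $f^n(x)$, then
$n+k$ is good for $x$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because $f^n$ maps each lap of $f^{n+k}$ into a lap of
$f^k$. For (b), let $A_0\ni f^n(x)$ and $A\ni f^{n+k}(x)$ be cells. Some
interval $U\ni f^n(x)$ is mapped diffeomorphically onto $A^+$ by $f^k$.
By Lemma~\ref{lem:nest}, $U\subset A_0^+$, so $U$ in turn pulls back
diffeomorphically to $x$.
\end{proof}

Both estimates below start from one observation. If $W=T\cap f^{-n}(A)$
is bad and $n\ge1$, then $f^n(z)\in A^+$ for some endpoint $z$ of $T$.
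Moreover, every endpoint $z$ of $T$ satisfies
\begin{equation}\label{eq:ends}
z\in\partial I,\quad\text{or}\quad
f^{n-k}(z)=c\in\Crit\ \text{ for some }1\le k\le n .
\end{equation}

\subsection{The Number of Bad Cylinders}

\begin{proposition}\label{prop:count}
Let $\eps>0$. For all sufficiently small $\delta$, the number $N_n$ of
bad $n$-cylinders is $O(e^{\eps n})$.
\end{proposition}

\begin{proof}
Fix $K$ with $6\sum_{k\ge K}e^{-\eps k}\le\frac12$. By \eqref{eq:PC}, for
small $\delta$ we have $d(c_k)>3\delta$ for all $c\in\Crit$ and
$1\le k<K$, and no $A^+$ contains two critical points. Let $M_n$ be the
number of bad $n$-cylinders $T\cap f^{-n}(A)$ for which $A^+$ meets
$\Crit$.

Let $W=T\cap f^{-n}(A)$ be bad, $n\ge1$, and choose an endpoint $z$ of
$T$ with $f^n(z)\in A^+$. Given $z$, there are at most two choices of $T$
and three of $A$. Suppose that $f^{n-k}(z)=c$ as in \eqref{eq:ends}, and
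let $W_0=T_0\cap f^{-(n-k)}(A_0)$ be the bad $(n-k)$-cylinder containing
$W$. Take $x\in W$. Lemma~\ref{lem:nest}, applied to $f^{n-k}([x,z])$,
gives $c\in A_0^+$. So $W_0$ is counted in $M_{n-k}$. It determines $c$,
and hence $z$, since $f^{n-k}$ is injective on $\overline{T_0}$. If $W$
is itself counted in $M_n$, then $c_k\in A^+$ is within $3\delta$ of
$\Crit$, so $k\ge K$. Allowing also for $z\in\partial I$, we get
\[
M_n\le12+6\sum_{k=K}^nM_{n-k},\qquad
N_n\le12+6\sum_{k=1}^nM_{n-k}.
\]
The first inequality gives $M_n\le\max\{24,M_0\}e^{\eps n}$ by induction,
and the second finishes the proof.
\end{proof}

\subsection{The Length of Bad Cylinders}

\begin{proposition}\label{prop:length}
Let $(w_n)_{n\ge0}$ be nondecreasing, with $1\le w_{n+k}\le w_nw_k$.
Suppose that for some $0<\theta<1/\ell_{max}$,
\[
\sum_nw_nD_n(c)^{-\theta}<\infty\qquad(c\in\Crit).
\]
Then $\sum_nw_n|B_n|<\infty$ for all sufficiently small $\delta$.
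\end{proposition}

\begin{proof}
In this proof the constants $C$ do not depend on $\delta$. Put
\[
a_n:=\int_{B_n}\psi(f^n(x))^{-\theta}\,dx .
\]
Then $a_0<\infty$, and $|B_n|\le Ca_n$ because $\psi$ is bounded. We
shall prove that
\begin{equation}\label{eq:renewal}
a_n\le b_n+\sum_{k=1}^nq_k\,a_{n-k}\qquad(n\ge1),
\end{equation}
where
\[
b_n=C\sum_{z\in\partial I}|Df^{n+1}(z)|^{-\theta},\qquad
q_k=C\max_{c\in\Crit}
\left(\frac{\min\{1,\delta/d(c_k)\}}{D_k(c)}\right)^{\theta}.
\]
This suffices. Indeed, each $z\in\partial I$ equals some $c_j$, so
$|Df^{n+1}(z)|=D_{n+j}(c)/D_{j-1}(c)$ and $\sum w_nb_n<\infty$. By
dominated convergence, $\sum w_kq_k\le\frac12$ for small $\delta$. By
\eqref{eq:renewal} every $a_n$ is finite, and for every $N$,
\[
\sum_{n=0}^Nw_na_n\le w_0a_0+\sum_{n\ge1}w_nb_n+\frac12\sum_{n=0}^Nw_na_n .
\]

To prove \eqref{eq:renewal}, fix a bad cylinder $W=T\cap f^{-n}(A)$ and
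put $J=f^n(W)=f^n(T)\cap A$. For $x\in W$ and $y=f^n(x)$, let
$\rho(y)=1/|Df^n(x)|$, let $r(y)$ be the distance from $y$ to the nearer
endpoint of $f^n(T)$, and let $\Psi(y)$ be the mean of $\psi^{-\theta}$
over $[y-r(y),y+r(y)]$.

\emph{Step 1: averaging.} We have $r\le3|J|\le3\delta$ on $J$. For if
$J=A$, then $f^n(T)$ has an endpoint in $A^+$, and otherwise it has one
in $\overline J$. Hence
\[
U_y:=\{y'\in J:|y'-y|\le r(y)/2\}
\]
has length at least $r(y)/3$. For $y'\in U_y$ we have
$|y-y'|\le r(y')\le\frac32r(y)$, and $\rho(y)\le e^2\rho(y')$ by
\eqref{eq:koebe}. Fubini's theorem now gives
\[
\int_J\psi^{-\theta}\rho\,dy
\le C\int_J\int_{U_y}\psi(y)^{-\theta}\frac{\rho(y')}{r(y')}\,dy'\,dy
\le C\int_J\Psi(y')\rho(y')\,dy' .
\]
In the variable $x$ this reads
\begin{equation}\label{eq:average}
\int_W\psi(f^n(x))^{-\theta}\,dx\le C\int_W\Psi(f^n(x))\,dx .
\end{equation}

\emph{Step 2: pulling back.} Fix $x\in W$, and put $y=f^n(x)$ and
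$r=r(y)$. Let $z$ be an endpoint of $T$ for which $v=f^n(z)$ is at
distance $r$ from $y$. By Lemma~\ref{lem:psi}(b),
\begin{equation}\label{eq:mean}
\Psi(y)\le C\left(\frac r{r+d(v)}\right)^\theta\big(r|Df(v)|\big)^{-\theta}.
\end{equation}
If $z\in\partial I$, then \eqref{eq:onesided} turns this into
\[
\Psi(y)\le C|x-z|^{-\theta}|Df^{n+1}(z)|^{-\theta}.
\]
Otherwise $f^{n-k}(z)=c$ as in \eqref{eq:ends}, and $v=c_k$. Apply
Lemma~\ref{lem:psi}(a), and then \eqref{eq:onesided} to $f^{k-1}$ on
$f^{n-k+1}(T)$, to get
\[
\psi(f^{n-k}(x))\le C|f^{n-k+1}(x)-f(c)|
\le\frac{Cr}{D_{k-1}(c)}=\frac{Cr|Df(v)|}{D_k(c)}.
\]
Since $r\le3\delta$, \eqref{eq:mean} becomes
\[
\Psi(y)\le C\left(\frac{\min\{1,\delta/d(c_k)\}}{D_k(c)}\right)^{\theta}
\psi(f^{n-k}(x))^{-\theta}.
\]
Insert these two bounds for $\Psi$ in \eqref{eq:average} and sum over
$W$. As $|x-z|^{-\theta}$ is integrable and $B_n\subset B_{n-k}$, we
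obtain \eqref{eq:renewal}.
\end{proof}

\section{Inducing and Lifting}\label{sec:induce}

Since $\beta>\ell_{max}$, Proposition~\ref{prop:length} applies with
$w_n=1$. From now on $\delta$ is so small that $|B_n|\to0$, and constants
may depend on $\delta$.

Let $\tau(x)$ be the first good time of $x$, and put $F=f^\tau$. The
domain of $F$ is a disjoint union of good cylinders, the \emph{branches}.
On each branch $W$ the time $\tau=\tau(W)$ is constant and $F$ is a
diffeomorphism onto a cell. By Lemma~\ref{lem:good}, the good times of
$x$ are exactly the sums $\tau_m(x)=\sum_{i<m}\tau(F^i(x))$, $m\ge1$,
that are defined. Lebesgue almost every point has a good time and $F$ is
nonsingular, so almost every point has infinitely many.

Form a graph whose vertices are the cells, with one edge for each branch
$W$, running from the cell containing $W$ to the cell $F(W)$. Call a cell
\emph{essential} if every cell has a path of positive length to it. An
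edge leaving an essential cell ends at an essential cell, so the
essential cells span a strongly connected graph. Let $Y$ be their union.
The next lemma shows in particular that $Y\ne\emptyset$.

\begin{lemma}\label{lem:essential}
If $x\notin\PC$ has infinitely many good times, then $F^m(x)\in Y$ for
all large $m$.
\end{lemma}

\begin{proof}
Some cell $A$ contains $f^n(x)$ for infinitely many good times $n$. It is
enough to show that $A$ is essential. The corresponding pull-backs
$U_n\ni x$ of $A^+$ contain only two points of $f^{-n}(Q)$, so
$|U_n|\to0$. Given a cell $A_0$, use \eqref{eq:onto} to find $x'\in A_0$
with $f^k(x')=x$. Since $x\notin\PC$, we have $Df^k(x')\ne0$ and, by
\eqref{eq:PC}, $x'\notin\partial I$. So $f^k$ maps a neighbourhood of
$x'$ diffeomorphically onto $U_n$ for large $n$. Then $k+n$ is good for
$x'$, which gives a path from $A_0$ to $A$.
\end{proof}

Let $\Sigma$ be the path space of the essential graph, and $Y^\infty$ the
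set of points of $Y$ with infinitely many good times. A path $\omega$ of
length $m$ corresponds to a good $n$-cylinder $W_\omega$ with $n\ge m$.
By \eqref{eq:koebe},
\begin{equation}\label{eq:dist}
|DF^m|\asymp|W_\omega|^{-1}\quad\text{on }W_\omega,
\end{equation}
uniformly in $\omega$. As cylinders shrink uniformly, some iterate of $F$
is uniformly expanding, and so $|W_\omega|$ is exponentially small in
$m$. The itinerary map $Y^\infty\to\Sigma$ is therefore injective. It
misses only countably many paths, namely those whose nested cylinders
eventually share an endpoint. We regard $Y^\infty$ as a subset of
$\Sigma$. By \eqref{eq:koebe} again, $\log|DF|$ extends to a H\"older
function on $\Sigma$. Also
\begin{equation}\label{eq:logDF}
\big|\log|DF|\big|\le C\tau ,
\end{equation}
since $|DF|$ is bounded below and $|Df|$ is bounded above.

Say that $\mu\in\M_{erg}$ \emph{lifts} if it is the projection of an
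ergodic $F$-invariant probability on $Y^\infty$ with integrable $\tau$.
Let $\hat\mu$ be the natural extension of $\mu$. It lives on two-sided
orbits $\hat x=(x_n)_{n\in\Z}$ and is ergodic for the shift $\hat f$.

\begin{lemma}\label{lem:lift}
Suppose that $\mu\in\M_{erg}$ does not lift.
\begin{itemize}
\item[(a)] If $\mu(O\cup\PC)=0$, then $\hat\mu$-a.e.\ $\hat x$ has
$x_{-n}\in B_n$ for infinitely many $n\ge0$.
\item[(b)] If $N_n=O(e^{\eps n})$ for some $\eps>0$, then $h(\mu)\le\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Almost every orbit avoids $Q\cup\Crit\cup\PC$, and we consider only
such orbits. Let
\[
\Gamma:=\{\hat x: k\text{ is good for }x_{-k}\text{ for every }k\ge1\}.
\]
For $\hat x\in\Gamma$ and $n\ge1$, Lemma~\ref{lem:good} shows that
$\hat f^n(\hat x)\in\Gamma$ if and only if $n$ is good for $x_0$. So the
first return time to $\Gamma$ is $\tau(x_0)$. Suppose that
$\hat\mu(\Gamma)>0$, and let $\nu$ be the image under $\hat x\mapsto x_0$
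of $\hat\mu$ conditioned on $\Gamma$. Then $\nu$ is $F$-invariant and
ergodic. By Kac's theorem $\int\tau\,d\nu<\infty$ and $\nu$ projects to
$\mu$. By Lemma~\ref{lem:essential} and invariance, $\nu(Y^\infty)=1$.
Thus $\mu$ lifts, contrary to assumption.

Hence almost every orbit never visits $\Gamma$. For such an orbit suppose
that $x_{-n}\in B_n$, as is true for $n=0$. Let $k\ge1$ be least such
that $k$ is not good for $x_{-n-k}$. No $i$ with $1\le i<k$ is good for
$x_{-n-k}$, by minimality of $k$ and Lemma~\ref{lem:good}(b). No $i$ with
$k<i\le k+n$ is good for it either, by Lemma~\ref{lem:good}(a) and
$x_{-n}\in B_n$. So $x_{-n-k}\in B_{n+k}$, and (a) follows by induction.

(b) Suppose that $\eps<h'<h(\mu)$. Then $\mu$ has no atoms, so (a)
applies. The Shannon--McMillan--Breiman theorem for $\hat f^{-1}$ shows
that almost surely, for all large $n$, the $n$-cylinder containing
$x_{-n}$ has $\mu$-measure at most $e^{-h'n}$. The probability that
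$x_{-n}$ lies in a bad $n$-cylinder of such small measure is at most
$N_ne^{-h'n}$, which is summable. By the Borel--Cantelli lemma this
contradicts (a).
\end{proof}

\section{A Criterion for Existence and Uniqueness}\label{sec:key}

Define
\[
\Phi_{t,s}:=-t\log|DF|-s\tau,\qquad
Z(t,s):=\sum_{\text{branches }W\subset Y}|W|^te^{-s\tau(W)} .
\]
By \eqref{eq:dist}, $\Phi_{t,s}$ is summable exactly when
$Z(t,s)<\infty$. We then write $p(t,s)=p(\Phi_{t,s})$. If $\mu$ lifts to
$\nu$, then $\Phi_{t,s}\in L^1(\nu)$ by \eqref{eq:logDF}, and
\eqref{eq:abramov} gives
\begin{equation}\label{eq:free}
h(\nu)+\int\Phi_{t,s}\,d\nu
=\big(h(\mu)-t\lambda(\mu)-s\big)\int\tau\,d\nu .
\end{equation}

The space $\Sigma$ is infinite, because $|Y^\infty|>0$. A Gibbs state
$\nu$ is ergodic and has full support, so it has no atoms and is carried
by $Y^\infty$. If $\tau\in L^1(\nu)$, its projection belongs to $\M_+$:
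it has no atoms, and its exponent is positive by \eqref{eq:abramov} and
the expansion of an iterate of $F$.

\begin{proposition}\label{prop:key}
Suppose that for each $t$ in an open interval $V$ there is $s<P(t)$ such
that
\begin{itemize}
\item[(A)] $Z(t,s)<\infty$;
\item[(B)] every $\mu\in\M_{erg}$ with $h(\mu)-t\lambda(\mu)>s$ lifts.
\end{itemize}
Then for $t\in V$ the potential $\phi_t$ has exactly one equilibrium
state in $\M_{erg}$. It lies in $\M_+$ and is the projection of the Gibbs
state $\nu_t$ of $\Phi_{t,P(t)}$, and $\int e^{\eta\tau}d\nu_t<\infty$
for some $\eta=\eta(t)>0$. Moreover $P$ is real analytic on $V$.
\end{proposition}

\begin{proof}
By (A) and \eqref{eq:logDF}, $Z$ is finite near $(t,P(t))$, so $p$ is
analytic there. By (A) and the Gibbs property,
$\int e^{\eta\tau}d\nu_t<\infty$ for $\eta=P(t)-s$. Thus $\nu_t$ has a
projection $\mu_t\in\M_+$, and Theorem~\ref{thm:gibbs}(b) with
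\eqref{eq:free} gives
\begin{equation}\label{eq:upper}
p(t,P(t))=\big(h(\mu_t)-t\lambda(\mu_t)-P(t)\big)\int\tau\,d\nu_t\le0 .
\end{equation}
If $s<s'<P(t)$, some $\mu\in\M_{erg}$ has $h(\mu)-t\lambda(\mu)>s'$. It
lifts by (B), so $p(t,s')>0$ by \eqref{eq:free} and
Theorem~\ref{thm:gibbs}(a). Letting $s'\uparrow P(t)$ we find
$p(t,P(t))=0$, and \eqref{eq:upper} shows that $\mu_t$ is an equilibrium
state. Any equilibrium state in $\M_{erg}$ lifts by (B), and its lift is
$\nu_t$ by \eqref{eq:free} and Theorem~\ref{thm:gibbs}(b).

Since $\tau\ge1$, we have $\partial p/\partial s\le-1$. So $P(t)$ is the
only zero of $p(t,\cdot)$, and it is analytic in $t$ by the implicit
function theorem.
\end{proof}

It remains to pass from $F$ to a scheme with a single image. Fix an
essential cell $X$. Let $N(x)$ be the least $m\ge1$ with $F^m(x)\in X$,
and put $R=\tau_N$ and $G=F^N=f^R$. The branches of $G$ in $X$ are good
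cylinders mapped onto $X$, so $(X,G,R)$ is an inducing scheme.

\begin{lemma}\label{lem:tails}
Let $\nu$ be the Gibbs state of some $\Phi_{t,s}$, with
$\tau\in L^1(\nu)$. Then its projection $\mu$ is compatible with
$(X,G,R)$. The tails are exponential if $\int e^{\eta\tau}d\nu<\infty$
for some $\eta>0$. They are $O\big((\log n/n)^\gamma\big)$ if
$\int\tau^\gamma d\nu<\infty$ with $\gamma\ge1$.
\end{lemma}

\begin{proof}
We have $\nu(X)>0$, and $G$ is the first return map of $F$ to $X$. By
Kac's theorem, $\nu$ conditioned on $X$ is $G$-invariant and projects to
$\mu$. Let $E$ be the set of points $x$ with infinitely many good times
$n$ such that $f^n(x)\in X$. Then $\nu(E)=1$ by ergodicity, and
$f(E)\subset E$ by Lemma~\ref{lem:good}(a). Hence $\mu(E)=1$ by
\eqref{eq:proj}. All iterates of $G$ are defined on $E\cap X$, so $\mu$
is compatible.

The Gibbs property gives $\nu[\omega\omega']\asymp\nu[\omega]\nu[\omega']$
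whenever $\omega\omega'$ is a path. Fix a path of positive length from
each of the finitely many essential cells to $X$. Then a definite
proportion of every $[\omega]$ reaches $X$ within a bounded number of
further steps, so $\nu(N>m)\le Ce^{-m/C}$. Thus, for every $m$,
\[
\nu(R>n)\le Ce^{-m/C}+\nu(\tau_m>n).
\]
In the exponential case the same product property gives
$\int e^{\eta\tau_m}d\nu\le C^m$, so $\nu(\tau_m>n)\le C^me^{-\eta n}$.
Take $m=\lceil\kappa n\rceil$ with $\kappa$ small. In the polynomial case
Minkowski's inequality gives $\nu(\tau_m>n)\le C(m/n)^\gamma$. Take
$m=\lceil L\log n\rceil$ with $L$ large.
\end{proof}

\section{Proofs of Theorems \ref{thm:poly} and \ref{thm:CE}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
We may assume that $\gamma\ge1$. Choose $\theta<1/\ell_{max}$ and
$\gamma'$ with $\gamma<\gamma'<\beta\theta$. By \eqref{eq:poly},
Proposition~\ref{prop:length} applies with $w_n=(1+n)^{\gamma'-1}$. As
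$\{\tau>n\}$ and $B_n$ differ by a finite set,
\begin{equation}\label{eq:moment}
\int_I\tau^{\gamma'}dx<\infty\quad\text{for all small }\delta .
\end{equation}

{\bf The case $t=1$.} For each $m$, the intervals $W_\omega$ with
$\omega$ of length $m$ fill $Y$ up to a null set. By \eqref{eq:dist},
$p(1,0)=0$ and the Gibbs state $\nu_1$ of $\Phi_{1,0}$ satisfies
$\nu_1[\omega]\asymp|W_\omega|$. So $\nu_1$ is absolutely continuous, and
$\int\tau^{\gamma'}d\nu_1<\infty$ by \eqref{eq:moment}. Its projection
$\mu_1\in\M_+$ is absolutely continuous too. By
Theorem~\ref{thm:gibbs}(b) and \eqref{eq:free},
$h(\mu_1)=\lambda(\mu_1)>0$. In view of Lemma~\ref{lem:lyap}, $P(1)=0$
and $\mu_1$ is an equilibrium state.

Any two equilibrium states of $\phi_1$ in $\M_+$ have positive entropy.
For small enough $\delta$ both lift, by Proposition~\ref{prop:count} and
Lemma~\ref{lem:lift}(b). By \eqref{eq:free} and
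Theorem~\ref{thm:gibbs}(b), both lifts equal $\nu_1$. This proves (b),
and shows that $\mu_1$ does not depend on $\delta$.

{\bf The case $0<t<1$.} Put $\eps=\lambda(\mu_1)/3$, and fix $\delta$ so
that \eqref{eq:moment} holds and $N_n=O(e^{\eps n})$. Let
$s=2\eps(1-t)$. Then
\[
P(t)\ge h(\mu_1)-t\lambda(\mu_1)=3\eps(1-t)>s .
\]
A branch with $\tau=n$ lies in a bad $(n-1)$-cylinder, and each
$(n-1)$-cylinder contains boundedly many $n$-cylinders. So there are at
most $Ce^{\eps n}$ such branches. Their total length is at most $1$, and
H\"older's inequality gives
\[
Z(t,s)\le\sum_ne^{-sn}\big(Ce^{\eps n}\big)^{1-t}<\infty .
\]
This is (A). By Lemma~\ref{lem:lyap},
$h(\mu)-t\lambda(\mu)\le(1-t)h(\mu)$. So $h(\mu)-t\lambda(\mu)>s$ forces
$h(\mu)>2\eps$, and $\mu$ lifts by Lemma~\ref{lem:lift}(b). This is (B).

Proposition~\ref{prop:key} now gives (a) and (d).
Lemma~\ref{lem:tails}, used with the exponent $\gamma'$ when $t=1$,
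gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CE}]
By Theorem~\ref{thm:poly} we need only treat $t$ near $1$. Fix
$0<\eta<\alpha/\ell_{max}$. By Proposition~\ref{prop:length} with
$w_n=e^{\eta n}$, and Proposition~\ref{prop:count}, we can fix $\delta$
with
\[
|B_n|\le Ce^{-\eta n}\qquad\text{and}\qquad N_n\le Ce^{\eta n/4}.
\]

Suppose that $\mu\in\M_{erg}$ does not lift and that $\mu(O\cup\PC)=0$.
Then $h(\mu)\le\eta/4$, and we claim that $\lambda(\mu)\ge\eta$. If not,
choose $u$ as in the proof of Lemma~\ref{lem:lyap}, and $\chi$, with
$0\le\int u\,d\mu<\chi<\eta$. For $\hat\mu$-a.e.\ $\hat x$, Birkhoff's
theorem for $\hat f^{-1}$ gives
\[
\max_{0\le j\le n}S_ju(x_{-n})\le n\int u\,d\mu+o(n).
\]
Let $U_n$ be the $e^{-\chi n}$-neighbourhood of $x_{-n}$ in $I$. By
\eqref{eq:shadow}, $f^n(U_n)$ shrinks to $x_0\notin Q$. So for large $n$
the interval $U_n$ avoids $f^{-j}(Q)$ for all $j\le n$. A good
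$j$-cylinder has both endpoints in $f^{-j}(Q)$, so if it meets $U_n$ then
it contains $x_{-n}$. By Lemma~\ref{lem:lift}(a), there are therefore
infinitely many $n$ for which $U_n\sm B_n$ is finite. For these,
$|B_n|\ge e^{-\chi n}$, a contradiction.

The ergodic measures with $\mu(O\cup\PC)>0$ are carried by finitely many
periodic orbits, and have zero entropy. Those in $\PC$ have
$\lambda\ge\alpha$. The exponent of $O$ is positive as well. For
otherwise $0<Df^{2k}(x)\le1$ at a point $x\in O$ of period $k$. The
concavity in Section~\ref{sec:prel} then gives $0<Df^{2k}\le1$ on a short
interval to one side of $x$. That interval is mapped into itself by
$f^{2k}$, contrary to \eqref{eq:onto}.

Hence there is $\sigma\in(0,\eta/4]$ such that
$h(\mu)-t\lambda(\mu)\le-\sigma$ for all $t\ge\frac12$ and all
$\mu\in\M_{erg}$ that do not lift. This is (B) with $s=-\sigma$. The
bound on $|B_n|$ gives $Z(1,-\eta/2)<\infty$, so by \eqref{eq:logDF}
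condition (A) holds with $s=-\sigma$ for $t$ near $1$. Finally
$P(t)>-\sigma$ for $t$ near $1$, because $P$ is continuous and $P(1)=0$.
Proposition~\ref{prop:key} and Lemma~\ref{lem:tails} complete the proof.
\end{proof}

\section{Remarks on the Hypotheses and Conclusions}\label{sec:hypo}

{\bf The growth condition.} In Theorem~\ref{thm:poly}, the rate in
\eqref{eq:poly} is used only through Proposition~\ref{prop:length}. The
critical orders may differ, critical points may be inflection points or
preperiodic, and $f$ need not be mixing. We do not recover the results of
\cite{IT,PR2,DT} for maps without a growth condition.

{\bf The class $\M_+$.} At $t=1$ every measure with zero Lyapunov
exponent is an equilibrium state. Such measures can coexist with
\eqref{eq:poly}, see the examples in \cite{BT}. This is why
Theorem~\ref{thm:poly}(b) is confined to $\M_+$.

{\bf The polynomial rate.} The statement of \cite[Theorem 1]{BT} asks for
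polynomial tails and prescribes no exponent. Ours can be taken larger
than $1$, but it is not the best known. Larger exponents are obtained in
\cite{BLS} when the critical orders agree and $\beta>2\ell_{max}-1$, and
\cite{RS} obtains every exponent for $C^3$ maps, by longer arguments.

\end{document}
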